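\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}_z}
\newcommand{\qed}{\hfill$\square$}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the Bismut--Elworthy--Li formula\\ for stochastic differential equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takeuchi's formula expresses the gradient of the semigroup of an elliptic jump-diffusion through a weight that is divided by a random clock. We prove it by adjoining the clock to the state of the process, so that the division becomes a choice of test function. The proof rests on the Markov property, the It\^o isometry and one integration by parts in $\R^m$. It needs no change of measure, no Kolmogorov equation and no Malliavin calculus. We also give corrected forms of the companion formulae for a parameter derivative and for the Hessian.
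\end{abstract}

\section{Introduction}

A Bismut--Elworthy--Li formula writes $\nabla_x\E[\varphi(x_T)]$ as $\E[\varphi(x_T)\Gamma]$, with a weight $\Gamma$ that does not depend on $\varphi$. For diffusions, Bismut \cite{Bi84} found such a formula by varying the Brownian path, and Elworthy and Li \cite{EL} gave a short martingale proof. The formula persists in the presence of jumps, provided that the Brownian noise alone is elliptic and only this noise is varied \cite{CF,DJ}.

Takeuchi \cite{T} obtained a weight to which the jumps contribute as well. The elapsed time $T$ in the classical denominator is then replaced by a random clock $A_T$, equal to $T$ plus the sum of the squared jump marks. Dividing by $A_T$ is the main obstacle, and we know of two ways to do it.
\begin{itemize}
\item In \cite{T}, the backward Kolmogorov equation yields a martingale representation, and from it a formula for $\E[\nabla_x(\varphi(x_T))A_T]$. Then $1/A_T$ is written as $\int_0^\infty e^{-\lambda A_T}d\lambda$, the formula is derived again under a Girsanov measure for each $\lambda$, and the results are transformed back and integrated.
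\item In the calculus of variations for jumps \cite{Bi83,BGJ,No}, or in the lent particle method \cite{BD}, the division is a quotient rule. Weights of the same shape are obtained in this way, in related settings, in \cite{KPP,RZ18,RZ25,Zh}. One must first construct a derivative on Poisson space, prove its duality formula, and differentiate the solution with respect to the noise.
\end{itemize}

Our aim is a proof that needs neither apparatus. The pair $(x_t,A_t)$ is a Markov process, and we apply the martingale method to this pair. For an arbitrary test function $f(y,r)$ this gives the identity \eqref{key}. Takeuchi's formula is the case $f(y,r)=\varphi(y)/r$.

The ingredients have earlier sources. Pairing the martingale $\E[\varphi(x_T)|\F_t]$ with a stochastic integral is the idea of \cite{EL}. The weights, and the integration by parts in the jump mark, are those of \cite{T} and go back to \cite{Bi83}. Enlarging the state by auxiliary functionals is customary in the calculus of variations \cite{BGJ,No}. Lemma \ref{Brown} is an instance of the $C^{0,1}$ chain rule of \cite{GR,BR}, and we prove it directly. What appears to be new is that the martingale method, run on the enlarged process, produces the whole weight at once.

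Section \ref{sec:pre} fixes the setting. Section \ref{sec:main} states the main formula, which is Theorem 1 of \cite{T}, and its two companions. Section \ref{sec:proofs} contains the proofs; that of the main formula ends with Subsection \ref{sub:one}. The examples in Section \ref{sec:ex} show that the two companions need correction as printed. All references to \cite{T} are to its arXiv version.

\section{Preliminaries}\label{sec:pre}

Gradients are row vectors and $*$ denotes transposition. The operator $\nabla$ acts on $y\in\R^d$, and $\partial_z$ acts on $z\in\R^m_0=\R^m\setminus\{0\}$. The divergence of a matrix field is taken column by column. We write $c$ for constants and $\Lambda$ for non-negative random variables with moments of all orders; both may change from line to line. Let $\mathcal C(\R^k)$ be the class of bounded $C^1$-functions whose gradient grows at most polynomially. It contains the class $C^2_K$ of compactly supported $C^2$-functions used in \cite{T}.

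\begin{ass}\label{A1}
The L\'evy measure is $d\nu=g(z)\,dz$ with $g\in C^1(\R^m_0)$, and $\int|z|(1+|z|)^p\,d\nu<\infty$ for all $p\ge0$.
\end{ass}

\begin{rem}\label{extra}{\rm
Two more conditions are imposed in \cite{T}: that $|z|^2g(z)\to0$ at infinity, and that for some $\alpha>0$ and all unit vectors $\theta$,
\begin{equation}\label{order}
\liminf_{\rho\searrow0}\rho^\alpha\int\big(|z\cdot\theta/\rho|^2\wedge1\big)\,d\nu>0.
\end{equation}
Our three theorems need neither.\qed}
\end{rem}

Fix $T>0$. Let $W$ be an $m$-dimensional Brownian motion, $\mu$ an independent Poisson random measure with intensity $d\hat\mu=ds\,d\nu$, and $(\F_t)$ their augmented filtration. Put $\tilde\mu=\mu-\hat\mu$ and $d\bar\mu=I_{(|z|\le1)}d\tilde\mu+I_{(|z|>1)}d\mu$. A double integral without limits is over $(0,T]\times\R^m_0$. The compensation formula states that $\E\iint\psi\,d\mu=\E\iint\psi\,d\hat\mu$ for predictable $\psi$ with $\E\iint|\psi|\,d\hat\mu<\infty$.

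For predictable $\psi$, we say that $\iint\psi\,d\tilde\mu$ \emph{is defined} if
\begin{equation}\label{defined}
\E\iint\big(|\psi|^2\wedge|\psi|\big)\,d\hat\mu<\infty.
\end{equation}
It is then the sum of the $L^2$-integral of $\psi I_{(|\psi|\le1)}$ and the $L^1$-integral of $\psi I_{(|\psi|>1)}$.

Take a compactly supported $C^1$-function $\chi:\R\to[0,1]$ with $\chi(0)=1$, and set $\chi_n(z)=\chi(n^{-1}\log|z|)$. Then $\chi_n$ has compact support in $\R^m_0$, and
\begin{equation}\label{cutoff}
\chi_n\to1\ \text{ pointwise},\qquad|\partial_z\chi_n|\le\frac{c}{n|z|}.
\end{equation}
Under \eqref{defined}, dominated convergence in each of the two parts gives
\begin{equation}\label{L1}
\iint\chi_n\psi\,d\tilde\mu\longrightarrow\iint\psi\,d\tilde\mu\quad\text{in }L^1.
\end{equation}

\begin{ass}\label{A2}
The $\R^d$-valued functions $a_0(y),\dots,a_m(y)$ and $b_z(y)$ are smooth, and their derivatives of every order $\ge1$ in $y$ and $z$ are bounded. Moreover $b_z(y)\to0$ as $z\to0$, and $\inf_{y,z}|\det(I_d+\nabla b_z(y))|>0$.
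\end{ass}

Integrating along the ray from $0$ to $z$ shows that $b_z$ and its $y$-derivatives are bounded by $c|z|$. With $a=(a_1,\dots,a_m)$, the equation under study is
\begin{equation}\label{SDE}
dx_t=a_0(x_t)\,dt+a(x_t)\circ dW_t+\int_{\R^m_0}b_z(x_{t-})\,d\bar\mu,\qquad x_0=x.
\end{equation}
We write $x_t^x$ when the starting point matters, and we suppress the parameter $\varepsilon$ of \cite{T} until Theorem \ref{T2}. The following facts from the theory of stochastic flows involve no ellipticity.

\begin{prop}[\cite{FK,Ku04,Ku19}]\label{flow}
Equation \eqref{SDE} has a unique solution, which is a time-homogeneous Markov process. For every $p\ge2$, the map $x\mapsto(x_t)_{t\le T}$ is twice continuously differentiable for the norm $\E[\sup_t|\cdot|^p]^{1/p}$. Its derivative $Z_t=\nabla_xx_t$ solves the linearised equation. In particular,
\begin{equation}\label{Zjump}
Z_s=\big(I_d+\nabla b_z(x_{s-})\big)Z_{s-}\quad\text{at each atom $(s,z)$ of }\mu.
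\end{equation}
The inverse $U_t=Z_t^{-1}$ exists, and
\begin{equation}\label{moments}
\E\Big[\sup_{t\le T}\big(|x_t|^p+|Z_t|^p+|U_t|^p\big)\Big]\le c_p(1+|x|^p).
\end{equation}
\end{prop}

\begin{rem}{\rm
This theory concerns the It\^o form of \eqref{SDE}, so the bounds in Assumption \ref{A2} are understood to cover the It\^o drift $a_0+\frac12\sum_i\nabla a_i\,a_i$. The same reading is implicit in \cite[Section 2]{T}, where the Lipschitz property, the $C^1$-flow and \eqref{moments} are taken from this theory. Theorem \ref{T1} depends on the reading only through the first-order statements of Proposition \ref{flow}.\qed}
\end{rem}

\section{Main theorems}\label{sec:main}

\begin{ass}\label{A3}
There is $c>0$ such that $aa^*\ge cI_d$ and $(\partial_zb_z)(\partial_zb_z)^*\ge cI_d$ for all $y$ and $z$.
\end{ass}

Assumptions \ref{A1}--\ref{A3} are in force from now on. For $B=a$ and $B=\partial_zb_z$, we write $B^{-1}=B^*(BB^*)^{-1}$. This is a right inverse, and the usual inverse if $m=d$. It is bounded, and so are its derivatives. Put
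\[
v_s(z)=\big[(\partial_zb_z)^{-1}(I_d+\nabla b_z)\big](x_{s-})\,Z_{s-}\,|z|^2,
\]
with the left limits, which are tacit in \cite{T}, made explicit. For $0\le\tau<t\le T$, let
\begin{align*}
A_{\tau,t}&=t-\tau+\int_\tau^t\!\!\int|z|^2\,d\mu,&
L_{\tau,t}&=\int_\tau^tdW_s^*\,a(x_s)^{-1}Z_s,\\
K_{\tau,t}&=\int_\tau^t\!\!\int2z^*v_s(z)\,d\mu,&
J_{\tau,t}&=\int_\tau^t\!\!\int\frac{\dv[g\,v_s]}{g}\,d\tilde\mu,
\end{align*}
and
\[
\Gamma_{\tau,t}=\frac{L_{\tau,t}-J_{\tau,t}}{A_{\tau,t}}+\frac{K_{\tau,t}}{A_{\tau,t}^2}.
\]
Quotients by $g$ are set to $0$ where $g=0$. Since $g\ge0$, we have $\partial_zg=0$ at such points, so the numerator vanishes there too. We abbreviate $A_{0,t}$ to $A_t$, and likewise for $L$, $J$, $K$ and $\Gamma$.

\begin{thm}\label{T1}
Let $\varphi\in\mathcal C(\R^d)$. Whenever $J_T$ is defined,
\begin{equation}\label{BEL}
\nabla_x\E[\varphi(x_T)]=\E\left[\varphi(x_T)\left\{\frac{L_T-J_T}{A_T}+\frac{K_T}{A_T^2}\right\}\right].
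\end{equation}
Whether or not $J_T$ is defined, \eqref{BEL} holds as a limit: multiply the integrand of $J_T$ by $\chi_n$, and let $n\to\infty$ outside the expectation.
\end{thm}

\begin{rem}\label{Jdef}{\rm
The proviso on $J_T$ is implicit in \cite{T}, where the It\^o isometry is applied to $J_T$. It is not automatic (Example \ref{E1}). To make it explicit, put $\eta(z)=|z|^2|\partial_zg|/g$. The integrand of $J_T$ is $\psi=\dv v_s+(\partial_zg/g)v_s$, so $|\psi|\le c|Z_{s-}|(|z|+|z|^2+\eta)$. Hence $J_T$ is defined if
\begin{equation}\label{eta}
\int(\eta^2\wedge\eta)\,d\nu<\infty.
\end{equation}
If $m=d$, the inverse of $v_s/|z|^2$ is bounded by $c|U_{s-}|$, whence $\eta\le\Lambda(|\psi|+|z|+|z|^2)$. In that case \eqref{eta} is necessary even for $\iint(|\psi|^2\wedge|\psi|)\,d\hat\mu$ to be almost surely finite, that is, for $J$ to exist as a local martingale.\qed}
\end{rem}

For the next result, let the coefficients depend on a real parameter $\varepsilon$; a vector parameter is treated one component at a time. We suppose that Assumption \ref{A2} holds with $(\varepsilon,y)$ in place of $y$. This is more than the separate $C^1$-dependence stated in \cite{T}, and it lets us apply Proposition \ref{flow} to $(\varepsilon,x_t)$. With $D$ the Malliavin derivative in $W$, set
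\begin{gather*}
\bar a=\partial_\varepsilon a_0-\int_{|z|\le1}\partial_\varepsilon b_z\,d\nu,\qquad
L^\varepsilon=\int_0^TdW_s^*\,[a^{-1}\bar a](x_s),\qquad
G=\int_0^TU_s\,\partial_\varepsilon a(x_s)\circ dW_s,\\
R^\varepsilon=\frac{L_TG}{T},\qquad
Q^\varepsilon=\frac1T\int_0^T\operatorname{Tr}\big[a(x_s)^{-1}Z_s\,D_sG\big]\,ds,\\
\tilde v_s(z)=\big[(\partial_zb_z)^{-1}\partial_\varepsilon b_z\big](x_{s-}),\qquad
J^\varepsilon=\iint\frac{\dv[g\,\tilde v_s]}{g}\,d\tilde\mu.
\end{gather*}

\begin{thm}\label{T2}
Let $\varphi\in\mathcal C(\R^d)$. Whenever $J^\varepsilon$ is defined,
\[
\partial_\varepsilon\E[\varphi(x_T)]=\E\big[\varphi(x_T)\{L^\varepsilon+R^\varepsilon-Q^\varepsilon-J^\varepsilon\}\big].
\]
\end{thm}

\begin{thm}\label{T3}
Let $\varphi\in\mathcal C(\R^d)$ and $\tilde T=T/2$, and suppose that $\eta\in L^2(\nu)$. Then
\[
\nabla_{x_j}\nabla_{x_k}\E[\varphi(x_T)]
=\E\left[\varphi(x_T)\left\{\Gamma^j_{\tilde T,T}\,\Gamma^k_{\tilde T}
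+\frac{\nabla_{x_j}L^k_{\tilde T}-\nabla_{x_j}J^k_{\tilde T}}{A_{\tilde T}}
+\frac{\nabla_{x_j}K^k_{\tilde T}}{A_{\tilde T}^2}\right\}\right],
\]
where $L$, $J$ and $K$ are differentiated under the integral sign.
\end{thm}

\begin{rem}{\rm
Theorem \ref{T1} has exactly the weight of \cite[Theorem 1]{T}. Theorem \ref{T2} differs from \cite[Theorem 2]{T} by a compensator term in $L^\varepsilon$, and Theorem \ref{T3} replaces \cite[Theorem 3]{T}. Examples \ref{E2} and \ref{E3} show that these two statements of \cite{T} fail as printed.\qed}
\end{rem}

\section{Proofs}\label{sec:proofs}

Let $X_t=(x_t,A_t)$. For $f\in\mathcal C(\R^{d+1})$, put
\[
u(t,y,r)=\E\big[f(x^y_{T-t},\,r+A_{T-t})\big].
\]
By Proposition \ref{flow} we may differentiate under the expectation. Thus $u$ is bounded, $u$ and $u'=(\nabla u,\partial_ru)$ are jointly continuous, and $u'$ grows at most polynomially, uniformly in $t$. We use three c\`adl\`ag martingales:
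\begin{align*}
M_t&=u(t,X_t)=\E[f(X_T)\,|\,\F_t],\\
S_t&=\partial_ru(t,X_t)=\E[\partial_rf(X_T)\,|\,\F_t],\\
P_t&=\nabla u(t,X_t)Z_t=\E[\nabla f(X_T)Z_T\,|\,\F_t].
\end{align*}
The first two lines are the Markov property of $X$. The third is the $x$-derivative of the first, because $A$ does not depend on $x$ and $f(X_T)$ is differentiable in $L^1$.

We also recall a classical rule \cite[Chapter VI]{DM}. Let $Y$ be a c\`adl\`ag martingale, and $C$ an adapted c\`adl\`ag process with $C_0=0$. If $\sup_t|Y_t|$ times the total variation of $C$ is integrable, then
\begin{equation}\label{rule}
\E[Y_TC_T]=\E\int_{(0,T]}Y_s\,dC_s.
\end{equation}
Indeed, the left side equals $\E\sum_iY_{t_{i+1}}(C_{t_{i+1}}-C_{t_i})$ for every partition, and these sums converge by right continuity and dominated convergence.

\begin{lem}\label{Brown}
Let $\ell$ be an $\R^m$-valued adapted c\`adl\`ag process with $\sup_s|\ell_s|\le\Lambda$. Then
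\[
\E\Big[f(X_T)\int_0^TdW_s^*\,\ell_s\Big]=\E\int_0^T\nabla u(s,X_s)\,a(x_s)\,\ell_s\,ds.
\]
\end{lem}

\emph{Proof.} Put $N_t=\int_0^tdW_s^*\ell_s$ and $\theta(t)=\E[f(X_T)N_t]$. Fix $t<T$, and let $\delta$ denote increments over $[t,t+h]$. Condition on $\F_{t+h}$, and subtract $u(t+h,X_t)$, which is orthogonal to $\delta N$:
\[
\delta\theta=\E\big[\{u(t+h,X_{t+h})-u(t+h,X_t)\}\,\delta N\big]=\E[q_h\,\delta X\,\delta N],
\]
where $q_h=\int_0^1u'(t+h,X_t+\sigma\,\delta X)\,d\sigma$. As $h\searrow0$, dominated convergence gives $q_h\to u'(t,X_t)$ in $L^4$. Both $\|\delta X\|_2$ and $\|\delta N\|_4$ are $O(\sqrt h)$. So by H\"older's inequality, replacing $q_h$ by $u'(t,X_t)$ costs $o(h)$.

Now $\delta X$ is the sum of a drift term of $L^2$-norm $O(h)$, a $\tilde\mu$-integral, which is orthogonal to Brownian integrals, and $(\int_t^{t+h}a(x_s)\,dW_s,0)$. The It\^o isometry gives
\[
\delta\theta=\E\Big[\nabla u(t,X_t)\int_t^{t+h}a(x_s)\ell_s\,ds\Big]+o(h).
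\]
Thus the continuous function $\theta$ has the bounded right derivative $\E[\nabla u(t,X_t)a(x_t)\ell_t]$ at every $t<T$. Hence it is Lipschitz, and equals the integral of this derivative.\qed

\begin{lem}\label{jump}
Let $w_s(z)$ be an $\R^m$-valued predictable field, $C^1$ in $z$, with $|w|\le\Lambda(|z|+|z|^2)$ and $|\partial_zw|\le\Lambda(1+|z|^2)$. Put $\psi=\dv[gw]/g$. Then
\[
\lim_{n\to\infty}\E\Big[f(X_T)\iint\chi_n\psi\,d\tilde\mu\Big]
=-\E\iint\big\{\nabla u(s,X_s)\,\partial_zb_z(x_{s-})+2S_s\,z^*\big\}\,w_s(z)\,d\mu.
\]
If $\iint\psi\,d\tilde\mu$ is defined, the left side equals $\E[f(X_T)\iint\psi\,d\tilde\mu]$.
\end{lem}

\emph{Proof.} The predictable field
\[
\Delta_s(z)=u\big(s,\,x_{s-}+b_z(x_{s-}),\,A_{s-}+|z|^2\big)-u(s,X_{s-})
\]
equals $M_s-M_{s-}$ at each atom $(s,z)$ of $\mu$. It satisfies $|\Delta|\le\Lambda(|z|\wedge1)$, and $|\partial_z\Delta|\le\Lambda(1+|z|)^p$ for some $p$.

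Since $\chi_n\psi g=\chi_n\dv[gw]$ has compact support in $z$, the process $\int_0^t\!\int\chi_n\psi\,d\tilde\mu$ has integrable variation. Apply \eqref{rule} with $Y=M$, then the compensation formula, and then integrate by parts in $z$:
\begin{align*}
\E\Big[f(X_T)\iint\chi_n\psi\,d\tilde\mu\Big]
&=\E\iint(M_{s-}+\Delta)\chi_n\psi\,d\mu-\E\iint M_{s-}\chi_n\psi\,d\hat\mu\\
&=\E\iint\chi_n\Delta\,\dv[gw]\,dz\,ds\\
&=-\E\iint(\chi_n\,\partial_z\Delta+\Delta\,\partial_z\chi_n)\,w\,d\hat\mu.
\end{align*}
By \eqref{cutoff}, $|\Delta\,\partial_z\chi_n\,w|\le\Lambda|z|/n$. So by Assumption \ref{A1} and dominated convergence, the last line tends to
\[
-\E\iint\partial_z\Delta\,w\,d\hat\mu=-\E\iint\partial_z\Delta\,w\,d\mu.
\]
At an atom of $\mu$, the chain rule identifies $\partial_z\Delta$ with the expression in braces. The last assertion is \eqref{L1}.\qed

\subsection{Proof of Theorem \ref{T1}}\label{sub:one}

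Apply Lemma \ref{Brown} to the columns of $a(x_s)^{-1}Z_s$, and Lemma \ref{jump} to the columns of $v_s$. At an atom of $\mu$, \eqref{Zjump} gives $\partial_zb_z(x_{s-})v_s(z)=Z_s|z|^2$. Therefore
\begin{equation}\label{halves}
\E[f(X_T)L_T]=\E\int_0^TP_s\,ds,\qquad
-\E[f(X_T)J_T]=\E\iint P_s|z|^2\,d\mu+\E\int_0^TS_s\,dK_s.
\end{equation}
If $J_T$ is not defined, read its expectation as the limit in Lemma \ref{jump}. The right sides add up to $\E\int P\,dA+\E\int S\,dK$. The variations of $A$ and $K$ have all moments, so by \eqref{rule} this equals $\E[P_TA_T+S_TK_T]$. That is,
\begin{equation}\label{key}
\E\big[f(X_T)(L_T-J_T)\big]=\E\big[\nabla f(X_T)Z_T\,A_T+\partial_rf(X_T)\,K_T\big].
\end{equation}
Since $A_T\ge T$, we may choose $f\in\mathcal C(\R^{d+1})$ with $f(y,r)=\varphi(y)/r$ for $r\ge T$. Then \eqref{key} reads
\[
\E\Big[\varphi(x_T)\frac{L_T-J_T}{A_T}\Big]=\E[\nabla\varphi(x_T)Z_T]-\E\Big[\varphi(x_T)\frac{K_T}{A_T^2}\Big].
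\]
As $\E[\nabla\varphi(x_T)Z_T]=\nabla_x\E[\varphi(x_T)]$, this is \eqref{BEL}.\qed

\begin{rem}{\rm
Each identity in \eqref{halves} uses only one half of Assumption \ref{A3}. This covers the two degenerate gradient formulae remarked on in \cite{T}. If only $a$ is elliptic, the first identity with $f=\varphi$ gives the weight $L_T/T$.

If only $\partial_zb_z$ is elliptic, omit $L$ and take $A_t=\int_0^t\!\int|z|^2d\mu$. Then \eqref{key} follows as before. Take $f=\varphi(y)/(r+\delta)$ for $r\ge0$, and let $\delta\searrow0$. This gives the weight $-J_T/A_T+K_T/A_T^2$, provided that $J_T\in L^2$ and \eqref{order} holds. Indeed, \eqref{order} implies $\E[e^{-\lambda A_T}]\le\exp(-c\lambda^{\alpha/2})$ for large $\lambda$, so $1/A_T$ has all moments and dominated convergence applies.\qed}
\end{rem}

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

\emph{Proof of Theorem \ref{T2}.} The jumps in \eqref{SDE} are summable, so we may move their compensator into the drift. The product rule for $U_t\,\partial_\varepsilon x_t$ then gives $\partial_\varepsilon x_T=Z_T(C_T+G)$, where
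\[
C_t=\int_0^tU_s\,\bar a(x_s)\,ds+\int_0^t\!\!\int U_s\,\partial_\varepsilon b_z(x_{s-})\,d\mu.
\]
Take $f(y,r)=\varphi(y)$. Then $S=0$, $P_sU_s=\nabla u(s,X_s)$ and $\partial_\varepsilon\E[\varphi(x_T)]=\E[P_T(C_T+G)]$. Use \eqref{rule}, then Lemma \ref{Brown} with $\ell=[a^{-1}\bar a](x_s)$ and Lemma \ref{jump} with $w=\tilde v$, noting that $|\partial_\varepsilon b_z|\le c|z|$:
\[
\E[P_TC_T]=\E\int_0^TP_s\,dC_s=\E[\varphi(x_T)(L^\varepsilon-J^\varepsilon)].
\]

The weight for $G$ itself contains a Malliavin derivative, and here we argue as in \cite{T}. We use the following standard facts \cite{BGJ,Ca,Nu}. The variables $x_T$ and $G$ lie in $\mathbb D^{1,p}$ for every $p$, and $D_sx_T=Z_TU_sa(x_s)$. Also $\E[\Psi\int dW^*\ell]=\E\int D_s\Psi\,\ell_s\,ds$ for $\Psi\in\mathbb D^{1,2}$ and adapted square-integrable $\ell$. Let $\Psi=\varphi(x_T)G^k$, let $\ell$ be the $k$-th column of $a(x_s)^{-1}Z_s$, and sum over $k$. This gives
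\[
\E[\varphi(x_T)L_TG]=T\,\E[P_TG]+T\,\E[\varphi(x_T)Q^\varepsilon].
\]
Hence $\E[P_TG]=\E[\varphi(x_T)(R^\varepsilon-Q^\varepsilon)]$.\qed

\medskip
\emph{Proof of Theorem \ref{T3}.} We halve the interval, as in \cite{EL,T}. The function $\Phi(y)=\E[\varphi(x^y_{\tilde T})]$ belongs to $\mathcal C(\R^d)$, and $\Phi(x_{\tilde T})=\E[\varphi(x_T)|\F_{\tilde T}]$. Theorem \ref{T1} on $[0,\tilde T]$ gives
\[
\nabla_{x_k}\E[\varphi(x_T)]=\E\big[\Phi(x_{\tilde T})\,\Gamma^k_{\tilde T}\big].
\]
The integrands of $L$, $J$ and $K$ have the form $\rho(x_{s-},z)Z_{s-}$. Here $\rho$ and its first two $y$-derivatives are bounded by $c$, by $c(|z|+|z|^2+\eta)$ and by $c|z|^3$, respectively. By Proposition \ref{flow} and the It\^o isometry, these integrals are differentiable in $x$ in $L^2$, under the integral sign. Since $A_{\tilde T}\ge\tilde T$ does not depend on $x$, we obtain
\[
\nabla_{x_j}\nabla_{x_k}\E[\varphi(x_T)]
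=\E\big[(\nabla\Phi(x_{\tilde T})Z_{\tilde T})^j\,\Gamma^k_{\tilde T}\big]+\E\big[\varphi(x_T)\,\nabla_{x_j}\Gamma^k_{\tilde T}\big].
\]
Finally, $\Gamma_{\tilde T,T}\in L^2$ is the weight of the equation restarted at time $\tilde T$, multiplied on the right by $Z_{\tilde T}$. So Theorem \ref{T1} gives $\nabla\Phi(x_{\tilde T})Z_{\tilde T}=\E[\varphi(x_T)\Gamma_{\tilde T,T}|\F_{\tilde T}]$. Substituting this completes the proof.\qed

\section{Examples}\label{sec:ex}

Let $m=d=1$, $a_0=0$, $a=1$ and $g_0(z)=z^{-3/2}e^{-z}I_{(z>0)}$. Each example below satisfies all the hypotheses of \cite{T}, including those in Remark \ref{extra} with $\alpha=1/2$. We use the fact that a non-zero finite measure on $\R$ cannot annihilate $\varphi'$ for every $\varphi\in C^2_K$, since it would then be a multiple of Lebesgue measure.

\begin{exa}[existence of $J$]\label{E1}{\rm
Let $b_z=z$. For $g=g_0$ we have $\eta=\frac32z+z^2$ on $(0,\infty)$. This is in $L^2(\nu)$, so Theorems \ref{T1} and \ref{T3} apply. For $g=g_0\cdot(2+\sin e^{z^2})$ we have $\int_1^\infty\eta\,d\nu=\int_1^\infty z^2|g'|\,dz=\infty$, so \eqref{eta} fails. In that case $J_T$ is not defined, and \eqref{BEL} holds in the limit form of Theorem \ref{T1}.\qed}
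\end{exa}

\begin{exa}[a parameter in the jumps]\label{E2}{\rm
Let $g=g_0$ and $b_z=z+\kappa(z)\sin\varepsilon$. Here $\kappa\ge0$ is smooth, non-zero and compactly supported in $(0,1)$, with $|\kappa'|\le1/2$. At $\varepsilon=0$, Theorem \ref{T2} gives the weight $-W_T\int\kappa\,d\nu-J^\varepsilon$. The weight in \cite[Theorem 2]{T} is $-J^\varepsilon$. Since $\E[\varphi(x_T)W_T]=T\,\E[\varphi'(x_T)]$ is non-zero for some $\varphi\in C^2_K$, the first term cannot be omitted. The analogous term does appear in \cite[Example 1]{T}.\qed}
\end{exa}

\begin{exa}[the Hessian]\label{E3}{\rm
Let $g=g_0$ and $b_z=z$. Write $A,K,L,J,\Gamma$ for the variables on $[0,\tilde T]$, and mark those on $[\tilde T,T]$ with a hat. None of them depends on $x$, so Theorem \ref{T3} gives the weight $\hat\Gamma\Gamma$. The weight in \cite[Theorem 3]{T} is
\[
\hat\Gamma\Gamma+\frac{\hat K}{\hat A}\left(\frac{L-J}{A^2}+\frac{2K}{A^3}\right).
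\]
The pair consisting of $\xi=x_T-x_{\tilde T}$ and $\hat K/\hat A$ is independent of $\F_{\tilde T}$. Condition on it, and apply \eqref{key} on $[0,\tilde T]$ with $f(y,r)=\varphi(y+\xi)/r^2$. The additional term is seen to contribute
\[
\E\Big[\varphi'(x_T)\,\frac{\hat K}{\hat A\,A}\Big].
\]
Since $\hat K=\int_{\tilde T}^T\!\int2z^3\,d\mu>0$ almost surely, this is non-zero for some $\varphi\in C^2_K$.\qed}
\end{exa}

\end{document}
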